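\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Logarithmic correction to the $1/L^2$ law of wave transmission at the localization transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading finite-size correction to the average transmission coefficient $T$ of a disordered slab of thickness $L$ at the mobility edge, in the self-consistent theory of localization with a position-dependent diffusion coefficient. We prove that $T\propto L^{-2}[1-(8/\pi^2)\ln(\Lambda L)/(\Lambda L)+O(1/L)]$, where $\Lambda$ is the momentum cutoff. A logarithm is thus present, but only at order $L^{-3}$ and with a negative, exactly known coefficient. We also obtain the diffusion coefficient and the return probability at the sample surface in closed form, and determine the amplitude of $T$ to better than 2\%.
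\end{abstract}

\maketitle

In Ref.~\cite{cst} Cherroret, Skipetrov and Van Tiggelen (CST) solve the self-consistent (SC) theory of localization numerically for a slab at the mobility edge. They conclude that its transmission coefficient decays as $T\propto 1/L^2$, as expected from the scaling theory \cite{abrahams}. The SC theory goes back to Vollhardt and W\"olfle \cite{vw}. Van Tiggelen \emph{et al.} \cite{tlw} adapted it to open media by letting the diffusion coefficient $D$ depend on position, and proposed the approximate critical profile $D(z)=D(0)/(1+z/z_c)$. The position dependence was later derived microscopically \cite{cs08,tian}. Cheung and Zhang (CZ) \cite{cz} had used a spatially averaged $D$ and found $T\propto\ln L/L^2$. In the data of CST, $L^2T$ still drifts upward at large $L$, and CZ read this drift as evidence for their law \cite{reply}. More recently, Skipetrov and Sokolov \cite{ss19} gave an interpolation formula for the critical $D(z)$. Its fitted decay length also drifts with $L$, which they described by a power-law fit.

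In this paper we find the law of the drift analytically and solve the surface layer exactly. Several of our tools come from other fields. Written for $\sqrt D$, the SC equations take the form of the large-$n$ equations of an $O(n)$ film, whose scale-invariant half-space solutions are known \cite{bm,oo}. For free surfaces, that half-space problem was treated by inverse scattering in Ref.~\cite{rd}, and logarithmic anomalies in the Casimir force were identified in Ref.~\cite{diehl}. Our conservation laws are of the type known for the Neumann system \cite{moser}, and our comparison argument is the usual one for concave monotone maps \cite{kras}. All statements below concern the SC equations, not the underlying wave equation.

We study the equations solved by CST, i.e., those of Ref.~\cite{sv06} at zero frequency with a two-dimensional cutoff $q<\Lambda$. Let $D_B$ be the bare diffusion coefficient, $\sigma(z)=D(z)/D_B$, $u=1/\sigma$ and $E=q^2$. Let $c_E(z)$ be the diagonal of the Green's function of $-\partial_z\sigma\partial_z+E\sigma$ with the boundary conditions $f\mp z_0\sigma f'=0$ at $z=0,L$. The self-consistency condition and the transmission coefficient for a source at $z=\ell$ are
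\begin{equation}
u(z)=1+\frac{3}{k^2\ell}\int_0^{\Lambda^2}c_E(z)\,dE,\qquad
T=\frac{z_0+\int_0^\ell u\,dz}{2z_0+\int_0^L u\,dz}.
\label{sc}
\end{equation}
Here $k$ is the wave number and $\ell$ is the mean free path. We work at the mobility edge, $k^2\ell=3\Lambda$, and assume $0<\Lambda z_0<1$. Our results are the following.

(i) Equation (\ref{sc}) has exactly one positive continuous solution for each $L$, and
\begin{equation}
T=\frac{\ell_*}{\rho\,\Lambda L^2}\left[1-\frac{8}{\pi^2}\,\frac{\ln(\Lambda L)}{\Lambda L}+O\!\left(\frac1{\Lambda L}\right)\right].
\label{main}
\end{equation}
The number $\rho$ is independent of all parameters and obeys $0.2175<\rho<0.2215$. The length $\ell_*$ equals $z_0+\int_0^\ell u_\infty dz$, where $u_\infty=\lim_{L\to\infty}u$.

(ii) Let $\cY(q)=(q^2/\Lambda)\ln(1+\Lambda/q)$, and let $b>0$ be the unique root of $z_0\cY(b)=1$. For $L\to\infty$ and $0<q<\Lambda$,
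\begin{equation}
\frac{D(0)}{D_B}\to\frac1{(bz_0)^2},\qquad
c_{q^2}(0)\to z_0\,\frac{1-z_0\cY(q)}{1-q^2/b^2}.
\label{surf}
\end{equation}
These data determine $u_\infty$ through the initial-value problem (\ref{ode}) below.

(iii) For the parameters of CST, $\Lambda=1/(3\ell)$ and $z_0=2\ell/3$, we have $D(0)/D_B\to0.8293$ and
\begin{equation}
T=A\left(\frac\ell L\right)^2\left[1-\frac{24}{\pi^2}\,\frac\ell L\ln\frac L\ell+O\!\left(\frac\ell L\right)\right],\qquad 27.5<A<28.4 .
\label{num}
\end{equation}
Moreover, $T<29.3\,(\ell/L)^2$ for every $L>\ell$.

To prove these statements we first establish a comparison principle and a family of conservation laws. We then extract the logarithm for $z_0=0$, and finally restore $z_0>0$. Lengths are measured in units of $1/\Lambda$, and $C$ denotes constants independent of $L$.

We start from the variational formula
\begin{equation}
\frac1{c_E(z)}=\inf_{f(z)=1}\left\{\int_0^L\sigma\,(f'^2+Ef^2)\,dz'+\frac{f(0)^2+f(L)^2}{z_0}\right\}=Y^-_E(z)+Y^+_E(z).
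\label{var}
\end{equation}
The admittances $Y^\mp$ are the contributions from the left and from the right of $z$. For $z_0=0$, $f$ is required to vanish near the faces. Put $n_E=(Y^--Y^+)c_E$ and $e_E=Y^-Y^+c_E$. The Riccati equations $\partial_zY^\pm=\pm[u(Y^\pm)^2-E\sigma]$ turn Eq.~(\ref{sc}) into
\begin{equation}
c'=un,\qquad n'=2E\sigma c-2ue,\qquad e'=-E\sigma n,\qquad u=1+\int_0^1c\,dE,
\label{ode}
\end{equation}
with $n^2+4ce=1$. For $z_0>0$, the boundary condition at $z=0$ reads $c=z_0(1-z_0e)$ and $n=1-2z_0e$.

With $g_E=\sigma c_E$, self-consistency means $\sigma+\int_0^1g_E\,dE=1$. We call a positive continuous profile \emph{lower} if the left-hand side is $\le1$ everywhere, and \emph{upper} if it is $\ge1$. A lower profile $\sigma_1$ never exceeds an upper profile $\sigma_2$. Indeed, suppose that $\lambda=\max(\sigma_1/\sigma_2)>1$. Equation (\ref{var}) gives $c_E[\sigma_1]\ge c_E[\sigma_2]/\lambda$. At the point of the maximum we then have both $g_E[\sigma_1]\ge g_E[\sigma_2]$ and $\sigma_1>\sigma_2$, a contradiction. For $z_0=0$ the argument allows $\sigma_2$ to diverge at the faces. In particular, the solution is unique and symmetric about $L/2$.

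For existence, iterate Eq.~(\ref{sc}) starting from $u=1$. By Eq.~(\ref{var}) the iterates increase and $c_E\le z_0+\int_0^zu$, so that
\begin{equation}
1\le u(z)\le(1+z_0)e^z .
\label{apriori}
\end{equation}
Since $|c'|\le u$, they converge uniformly. For $z_0=0$ the derivative of the iteration map at the solution is a positive operator that sends $u$ to $u-1$. It is therefore a contraction in the norm $\max|f/u|$, and the implicit function theorem shows that the solution depends smoothly on parameters.

We now derive the conservation laws. For complex $\zeta\notin[0,1]$ let $\langle F\rangle=\int_0^1\zeta F_E\,dE/(\zeta-E)$, so that $\langle EF\rangle=\zeta\langle F\rangle-\zeta\int F\,dE$. Using $\int c\,dE=u-1$ and $\int n\,dE=u'/u$, one checks that
\[
\hat c=1+\langle c\rangle,\qquad \hat n=\langle n\rangle,\qquad \hat e=\zeta\sigma+\langle e\rangle
\]
obey the differential equations (\ref{ode}) with $E$ replaced by $\zeta$. Hence
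\begin{equation}
\cI(\zeta)=\hat n^2+4\hat c\hat e
\label{inv}
\end{equation}
does not depend on $z$. At large $\zeta$ we have $\cI=4\zeta+4\cI_0+O(1/\zeta)$, with $\cI_0=(u'/2u)^2+\int(ue+Eg)\,dE$. Since $(u'/u)'=2\int(Eg-ue)\,dE$, the potential $V=(\sqrt\sigma)''/\sqrt\sigma$ satisfies
\begin{equation}
V(z)=\cI_0-2\int_0^1E\,g_E(z)\,dE .
\label{trace}
\end{equation}
This derivation is unchanged if an atom at $E=0$ is added to the measure $dE$. In the middle of the slab $n=0$ and $4ce=1$. There $ue+Eg\ge\sqrt E$, which gives $\cI_0\ge2/3$.

Consider next the case $z_0=0$. Put $x=z/L$, $M=\Lambda L$ and $S(x)=M\sigma$, and measure $q$ and $V$ in units of $1/L$ and $1/L^2$. Let $G_q(x,y)$ be the Dirichlet Green's function of $-\partial_x^2+V+q^2$ on $[0,1]$. Its diagonal is the rescaled $g$, now written $g_q$. With $h_q=1-2qg_q$, Eqs.~(\ref{sc}) and (\ref{trace}) become
\begin{equation}
S=\int_0^Mh_q\,dq,\qquad V=\cE+\frac2M\int_0^Mq^2h_q\,dq,
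\label{scaled}
\end{equation}
with a constant $\cE\ge0$. The quantity we need is $\int_0^Lu\,dz=L^2\rho_M$, where $\rho_M=\int_0^1dx/S$.

If $h_q\ge0$ for all $x$ and all $q\le M$, then $V\ge0$. This in turn implies $h_q\ge1-\tanh(q/2)>0$ for every $q$. The set of $M$ for which the first condition holds is thus both open and closed. It contains small $M$ by Eq.~(\ref{apriori}). Therefore $V\ge0$ and $h_q>0$ for all $M$. The solution at a given $M$ is then a lower profile for any larger cutoff, so $S$ increases with $M$ and $\rho_M$ decreases to a limit $\rho$.

The linearization of the second Eq.~(\ref{scaled}) involves the symmetric, positivity-preserving operator
\[
(\cP f)(x)=\frac4M\int_0^Mq^3dq\int_0^1G_q(x,y)^2f(y)\,dy .
\]
Its norm on $C[0,1]$ is less than one, because $G_q\le e^{-q|x-y|}/2q$. Differentiation with respect to $x$ gives
\[
V'=\cP V'-\frac4M\int_0^Mq^3\left[f_q(x)^2-f_q(1-x)^2\right]dq,
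\]
where $f_q$ is the decreasing solution of $f''=(V+q^2)f$ with $f(0)=1$ and $f(1)=0$. The function $V'$ is odd about $1/2$, and $G_q(x,y)\ge G_q(x,1-y)$ for $x,y\le1/2$. The Neumann series then shows that $V'\le0$ on $[0,1/2]$.

We also need the shape of $S$ near a face. The half-line profile $1/x$ has the potential $V_0=3/(4x^2)$ and the Green's function $G^0_q=\sqrt{xy}\,I_1(qx_<)K_1(qx_>)$. Correspondingly, $h^0_q=3/(8q^2x^2)+O[(qx)^{-4}]$ and $\int_0^\infty h_q^0\,dq=1/x$ (Appendix B). Dirichlet walls only increase $h_q$, so $[1-C/(M\delta)]/(x+\delta)$ is a lower profile whenever it is positive. Appendix A shows that $\pi/\sin\pi x$ is an upper profile. Thus
\begin{equation}
\frac{1-C/(M\delta)}{x+\delta}\le S(x)\le\frac{\pi}{\sin\pi x}\qquad(\delta>0).
\label{barriers}
\end{equation}
Let $\varepsilon(x)=x^{1/6}+(Mx)^{-1/6}$. Where $\varepsilon$ is small, the choice $\delta=(x/M)^{1/2}$ gives $\sqrt S=x^{-1/2}[1+O(\varepsilon^3)]$. The function $(\sqrt S)''=V\sqrt S$ is nonincreasing on $[0,1/2]$. It therefore lies between the forward and the backward second difference quotients of $\sqrt S$ with step $\varepsilon x$, both of which equal $\frac34x^{-5/2}[1+O(\varepsilon)]$. Where $\varepsilon$ is not small, we use the monotonicity of $V$, together with $V\le\cE+2M^2/3$ and $\cE\le V(1/2)$. For large $M$ we obtain
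\begin{equation}
|V(x)-V_0(x)|\le C\,\varepsilon(x)/x^2,\qquad 0<x\le3/4 .
\label{Vest}
\end{equation}

We can now compute $d\rho_M/dM$ by a reciprocity argument. Add a term $-\tau g_0$ to the right-hand side of the first Eq.~(\ref{scaled}); this is the atom at $E=0$ mentioned above. At $\tau=0$ define
\[
\xi=\partial_\tau\ln S,\qquad \omega=\partial_\tau V=\frac{(S\xi')'}{2S},\qquad
\eta=\partial_M\ln S,\qquad W=\partial_MV=\frac{(S\eta')'}{2S}.
\]
From $S(0)=M$ and $S'(0)=-M^2-\tau$ we get $\xi=0$, $S\xi'=\mp1$ and $\eta=1/M$ at $x=0,1$. In particular, $\int\omega S\,dx=1$. The linearized equations are
\[
S\xi-\mathcal K\omega=-g_0,\qquad S\eta-\mathcal KW=h_M,
\]
with the symmetric kernel $\mathcal K(x,y)=\int_0^M2q\,G_q(x,y)^2dq$. Multiply the first by $W$ and the second by $\omega$, subtract, and integrate by parts. The result is $1/M=\int\omega h_M\,dx+\int g_0W\,dx$. Since $g_0/S=r(\rho_M-r)/\rho_M$ with $r=\int_0^xdy/S$, two further integrations by parts give $\int g_0W\,dx=1/M+\partial_M\ln\rho_M$. Hence
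\begin{equation}
\frac{d\ln\rho_M}{dM}=-\int_0^1\omega\,h_M\,dx .
\label{recip}
\end{equation}

The conservation law provides a simpler equation for $\omega$. The atom does not contribute to the integral in Eq.~(\ref{trace}), so differentiation with respect to $\tau$ yields
\begin{equation}
\cN\omega=\gamma,\qquad \cN=M(1-\cP),
\label{Nomega}
\end{equation}
where $\gamma$ is independent of $x$. The operator $\cN^{-1}$ preserves positivity and $\int\omega S\,dx=1$, so $\gamma>0$ and $\omega>0$. The identity $\int G_q^2\,dy=-\partial_qg_q/2q$ gives $\cN1=2S-Mh_M$. Pairing this with $\omega$, we find
\begin{equation}
\gamma=2-M\int_0^1\omega h_M\,dx\le2 .
\label{gamma}
\end{equation}
To bound $\omega$, note that $G_q$ is smaller than the half-line kernel $G^D_q=(e^{-q|x-y|}-e^{-q(x+y)})/2q$. Therefore
\[
\cN\Big(x+\frac1M\Big)\ge\int_0^Me^{-2qx}\Big[x(1+qx)+\frac{1+2qx}{M}\Big]dq
\ge\Big(x+\frac1M\Big)\frac{1-e^{-2Mx}}{2x}\ge\frac12 ,
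\]
and Eq.~(\ref{Nomega}) implies $0<\omega\le4(x+1/M)$.

Now take the test function $\phi=\phi_0(x)/(x+1/M)$, where $0\le\phi_0\le1$ is smooth, equals $1$ for $x\le1/8$ and vanishes for $x\ge1/4$. We show in Appendix B that Eq.~(\ref{Vest}) leads to
\begin{equation}
M^2h_M=\frac{3}{8x^2}+O\Big(\frac{\varepsilon}{x^2}\Big),\qquad
\cN\phi=\frac{3\pi^2}{16x^2}+O\Big(\frac{\varepsilon}{x^2}\Big),\qquad \frac1M\le x\le\frac12 .
\label{two}
\end{equation}
For $x<1/M$ both functions are $O(M^2)$, and for $x>1/2$ the bound $G\le G^D$ gives $\cN\phi=O(1)$. By the bound on $\omega$, these regions and the error terms contribute only $O(1)$ when integrated against $\omega$, because $\int_{1/M}^{1/2}\varepsilon\,dx/x\le C$. Put $X=\int_{1/M}^{1/2}\omega\,dx/x^2$. The symmetry of $\cN$ and the mirror symmetry of $\omega h_M$ give
\[
\frac{3\pi^2}{16}X+O(1)=\int\omega\,\cN\phi\,dx=\gamma\int\phi\,dx=\gamma\ln M+O(1),\qquad
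M^2\!\int\omega h_M\,dx=\frac34X+O(1).
\]
Eliminating $X$, we obtain $M^2\int\omega h_M\,dx=(4\gamma/\pi^2)\ln M+O(1)$. Equation (\ref{gamma}) then shows that $\gamma=2-O(\ln M/M)$. Integration of Eq.~(\ref{recip}) from $M$ to infinity gives
\begin{equation}
\rho_M=\rho\left[1+\frac8{\pi^2}\frac{\ln M}{M}+O\Big(\frac1M\Big)\right].
\label{rhoM}
\end{equation}

We now restore $0<z_0<1$ and return to the units $\Lambda=1$. Denote by $\sigma_L^D$ the solution for $z_0=0$. We claim that
\begin{equation}
\sigma^D_{L+8}(z+4)\le\sigma(z)\le\sigma^D_L(z).
\label{sandwich}
\end{equation}
The right inequality holds because $\sigma$ is a lower profile for $z_0=0$. For the left one, Eq.~(\ref{barriers}) gives $\sigma^D_{L+8}\le\pi/6$ at depths between 3 and 4. A test function rising linearly across this interval shows that the outer layer of thickness 4 has an admittance at most $2\pi/9<1/z_0$ for $E\le1$. Hence $\sigma^D_{L+8}(z+4)$ is a lower profile for our problem. It follows that
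\begin{equation}
L^2\rho_L\le\int_0^Lu\,dz\le(L+8)^2\rho_{L+8}.
\label{res}
\end{equation}
By Eq.~(\ref{rhoM}), the denominator of $T$ has the expansion required by Eq.~(\ref{main}).

It remains to find the numerator to accuracy $O(1/L)$. We do so by evaluating $\cI(\zeta)$ in the middle of the slab and at its surface. Let $v_q=Y^\pm/\sigma$ at $z=L/2$. For $z_0=0$, Eq.~(\ref{Vest}) gives $q\le v_q\le q+C/L$, and $\int_0^1(1-q/v_q)\,dq=\sigma^D_L(L/2)\le\pi/L$. For $z_0>0$, Eq.~(\ref{var}) shows that $Y^\pm$ lies between the admittances of the two profiles in Eq.~(\ref{sandwich}). The ratio of these profiles at $L/2$ is at most $1+8/L$, since $S$ increases with $M$. Thus $\sigma(L/2)$, $\int|v_q-q|\,dE$ and $\int|1/v_q-1/q|\,dE$ are all $O(1/L)$. With $J=\langle1\rangle=\zeta\ln[\zeta/(\zeta-1)]$ we get
\begin{equation}
\cI=4\Big[\sigma+\Big\langle\frac1{2v}\Big\rangle\Big]\Big[\zeta+\Big\langle\frac v2\Big\rangle\Big]
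=\zeta^2\ln^2\frac{\sqrt\zeta+1}{\sqrt\zeta-1}+O\Big(\frac1L\Big)
=\big[J+2\cY(\sqrt\zeta)\big]^2+O\Big(\frac1L\Big),
\label{mid}
\end{equation}
uniformly on compact sets away from $[0,1]$. At $z=0$ the boundary condition makes $\cI$ linear in $\langle e\rangle$:
\begin{equation}
\cI=J^2+4\zeta\sigma(0)(1+z_0J)+4\big[1-z_0^2\sigma(0)\zeta\big]\langle e\rangle .
\label{edge}
\end{equation}

Choose $\zeta=b_L^2=1/[z_0^2\sigma(0)]$, which stays in a compact subset of $(1,\infty)$ by Eq.~(\ref{apriori}). At this point $J>0$ and Eq.~(\ref{edge}) reduces to $(J+2/z_0)^2$. Comparison with Eq.~(\ref{mid}) gives $\cY(b_L)=1/z_0+O(1/L)$. Since $\cY'>0$, we have $b_L=b+O(1/L)$, which is the first Eq.~(\ref{surf}). Equations (\ref{mid}) and (\ref{edge}) then determine the limit of $\langle e\rangle$. On the cut $\zeta=q^2+i0$ the function $\cY$ is real and $\mathrm{Im}\,J=-\pi q^2$, so Stieltjes inversion yields
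\[
e_{q^2}(0)\to\frac{\cY(q)-q^2/(z_0b^2)}{1-q^2/b^2}.
\]
The convergence is pointwise because $e_E(0)$ is bounded and monotonic in $E$. This is the second Eq.~(\ref{surf}).

Finally, fix a circle around $\zeta=0$ with radius between $1$ and $1/z_0^2$. On it, $(\hat c,\hat n,\hat e)$ obey a closed, locally Lipschitz system, because $u=\hat c(\infty)$ is the mean of $\hat c$ over the circle. We have just shown that the initial data converge at the rate $1/L$. Equation (\ref{apriori}) and Gronwall's inequality give $u=u_\infty+O(1/L)$ on $[0,\ell]$. Together with the bounds on $\rho$ in Appendix A, this proves (i) and (ii).

For the parameters of CST we set $\ell=1$. The ratio $\beta=\Lambda/b$ solves $\ln(1+\beta)=9\beta^2/2$, so $\beta=0.202373$ and $\sigma_\infty(0)=(9\beta/2)^2=0.82934$. Equation (\ref{ode}) gives $u_\infty'/u_\infty=2(u_\infty-1)/z_0-\Lambda=0.28401$ at $z=0$. By Eq.~(\ref{mid}), the constant in Eq.~(\ref{trace}) tends to $2\Lambda^2/3$. Since $g_E$ decreases with $E$, Chebyshev's integral inequality gives $(\sigma_\infty-1/3)/9\le V\le2/27$. The function $R=[\sigma_\infty(z)/\sigma_\infty(0)]^{1/2}$ obeys $R''=VR$. It is therefore convex on $[0,1]$, with $0.857<R\le1$ and $0.026<R''<0.0742$, so that
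\[
1-0.1421z+0.013z^2\le R\le1-0.142z+0.0371z^2 .
\]
Integrating $u_\infty(0)/R^2$ we find $2.031<\ell_*<2.058$, and $A=3\ell_*/\rho$ lies in the range (\ref{num}). For arbitrary $L>\ell$, Eq.~(\ref{apriori}) bounds the numerator of $T$ by $2.118$, while Eq.~(\ref{res}) and $\rho_M\ge\rho$ bound the denominator from below by $\rho L^2/3$. This proves (iii).

These results can be compared with the numerical solution of CST. Their fit corresponds to $L^2T/\ell^2\to28.0$, inside our range for $A$. Their value $D(0)/D_B=0.82$, read off at $L=10^3\ell$, is about 1\% below the exact limit. The logarithmic term in Eq.~(\ref{num}) amounts to $-11\%$ at $L=10^2\ell$ and $-1.7\%$ at $L=10^3\ell$. It has the sign and the order of magnitude of the observed drift. We do not attempt a fit, because we have not determined the $O(\ell/L)$ term, which can be comparable at these thicknesses. The drift cannot develop into the law of CZ at any larger $L$, since $L^2T/\ell^2$ never exceeds $29.3$.

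In conclusion, the critical transmission of the SC theory approaches its $1/L^2$ asymptote from below, with the relative correction $-(8/\pi^2)\ln(\Lambda L)/(\Lambda L)$. The coefficient does not depend on the extrapolation length $z_0$. The logarithm arises because all depths between $1/\Lambda$ and $L$ contribute equally, per decade, to Eq.~(\ref{recip}). The conservation laws of the SC equations also give the surface quantities in closed form. A closed form for $\rho$ remains to be found.

\medskip
\emph{Appendix A: Solvable profiles and bounds on $\rho$.} We rescale the slab to $0<\theta<\pi$, so that $S=\pi s$ and $\rho_M=\pi^{-2}\int d\theta/s$. Let $p=\sin^2(\theta/2)$. For $m\ge0$ define $s_m=F^2/\sin\theta$, where $p(1-p)F_{pp}=mF$ and $F=1$ at $p=0,1$. The potential is $3/(4\sin^2\theta)-1/4+m>0$. Its eigenvalues are $\lambda_l+m$, with $\lambda_l=l(l+1)$ and $l\ge1$, and its normalized eigenfunctions are $\varphi_l\propto\sqrt{\sin\theta}\,P_l^1(\cos\theta)$. We claim that
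\begin{equation}
\Phi_m\equiv\int_0^\infty h_q\,dq=\frac1{\sin\theta}-\sum_{l\ge1}d_l\frac{\varphi_l^2}{\lambda_l},\qquad
d_l=\lambda_l\big[2\Psi(l+1)-\ln(\lambda_l+m)\big],
\label{Phi}
\end{equation}
where $\Psi$ is the digamma function.

The addition theorem and the generating function of the Legendre polynomials give
\[
\Pi(t)\equiv\sum_le^{-(l+1/2)t}\varphi_l^2=\frac{\sin\theta\,\sinh t}{16\pi}\int_{-\pi}^\pi\frac{\cos\alpha\,d\alpha}{[\sinh^2(t/2)+\sin^2\theta\sin^2(\alpha/2)]^{3/2}} .
\]
For $m=1/4$ we have $h_q=2\int_0^\infty\sin(qt)\,[1/(\pi t)-\Pi]\,dt$, and hence $\Phi_{1/4}=2\int_0^\infty[1/(\pi t)-\Pi]\,dt/t$. We also have $2\Psi(l+1)-\ln(\lambda_l+\frac14)=\int_0^\infty[2/t-1/\sinh(t/2)]e^{-(l+1/2)t}dt$. Therefore
\[
\Phi_{1/4}+\sum_l\big[2\Psi(l+1)-\ln(\lambda_l+\tfrac14)\big]\varphi_l^2=\lim_{\epsilon\to0}\Big[\frac2{\pi\epsilon}-\int_\epsilon^\infty\frac{\Pi\,dt}{\sinh(t/2)}\Big].
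\]
With $a=\sinh(\epsilon/2)/\sin\theta$, the last integral equals
\[
\frac1{4\pi\sin\theta}\int_{-\pi}^\pi\frac{\cos\alpha}{\sin^2(\alpha/2)}\Big[1-\frac{a}{\sqrt{a^2+\sin^2(\alpha/2)}}\Big]d\alpha=\frac1{\sin\theta}\Big[\frac1{\pi a}-1+o(1)\Big].
\]
The limit is thus $1/\sin\theta$. Since $\Phi_m-\Phi_{1/4}=\sum_l\varphi_l^2\ln[(\lambda_l+m)/(\lambda_l+\frac14)]$, Eq.~(\ref{Phi}) follows.

We use the Ramanujan--Lodge inequality \cite{villarino} in the form
\[
\frac1{3\lambda_l+3/5}<2\Psi(l+1)-\ln\lambda_l<\frac1{3\lambda_l+1/2},\qquad l\ge1.
\]
For $m=0$ it gives $d_l>0$, hence $\Phi_0\le s_0$. Since $h_q\ge0$, $s_0$ is an upper profile for every cutoff, as used in Eq.~(\ref{barriers}).

For $m=0.09$ we have $d_1=0.216809\ldots$ and $0.2322<d_l<0.2434$ for $l\ge2$. Put $w=\sin^2\theta$. The relations $\sum_l\varphi_l^2/\lambda_l=\frac12\sin\theta$ and $\varphi_1^2/\lambda_1=\frac38\sin^3\theta$ give
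\begin{equation}
1-0.1217w+0.0099w^2\le\Phi_m\sin\theta\le1-0.1161w+0.0058w^2 .
\label{Phib}
\end{equation}
To bound $F$, write $F=1-m\Gamma F$, where $\Gamma$ is the Dirichlet inverse of $-p(1-p)\partial_p^2$. We have $\Gamma w=w/2$ and
\[
\Gamma1=\chi=-p\ln p-(1-p)\ln(1-p)=\ln2-\sum_{j\ge1}\frac{(1-w)^j}{2j(2j-1)} .
\]
The series shows that $\chi$ is concave in $w$, with $w\ln2\le\chi\le\ln2$ and $\chi\ge0.886w-0.1932w^2$. Its tangent at $w=7/16$ gives $\chi\le0.093+0.649w$. From $1\ge F\ge1-m\ln2>0.9376$ we obtain $F\le1-0.9376\,m\chi$, and hence
\[
F^2\le1-0.1638\chi\le1-0.145w+0.0317w^2 .
\]
In the other direction,
\[
F=1-m\chi+m^2\Gamma^2F\ge1-m\chi+0.00263w\ge0.9916-0.0558w .
\]
Comparing these quadratics with Eq.~(\ref{Phib}) on $0\le w\le1$, we find $s_m\le\Phi_m\le1.018\,s_m$.

Thus $1.018\,s_m$ is an upper profile for every cutoff. Also, by Dini's theorem, $(1-\epsilon)s_m$ is a lower profile on $[\epsilon,\pi-\epsilon]$ for a sufficiently large cutoff. Letting $M\to\infty$ and then $\epsilon\to0$ gives $\bar\rho/1.018\le\rho\le\bar\rho$, where $\bar\rho=(2/\pi^2)\int_0^1dp/F^2$. The function $F\int_0^pdp/F^2$ is the solution $p\,{}_2F_1(0.1,0.9;2;p)$ of the equation for $F$. Gauss's summation formula yields
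\[
\bar\rho=\frac2{\pi^2}\,\frac{\sin(\pi/10)}{0.09\,\pi}=0.22147\ldots,
\]
so that $0.2175<\rho<0.2215$.

\medskip
\emph{Appendix B: Proof of Eq.~(\ref{two}).} Both $G$ and $G^0$ are bounded by $G^D_q(x,y)\le\min(x,y,1/q)\,e^{-q|x-y|}$. For $|\beta|\le1/6$ and $|p|\le7/6$,
\begin{equation}
q^3\int_0^\infty\!\!\int_0^\infty G^D_q(x,y)\,G^D_q(y,s)\,G^D_q(s,x)\,s^{\beta-2}y^p\,ds\,dy\le\frac{Cx^{p+\beta}}{(1+qx)^2}.
\label{triple}
\end{equation}
By scaling it suffices to take $x=1$. For $q\le1$ the double integral is $O(q^{-3})$. For $q\ge1$ the region $s,y>1/2$ contributes $O(q^{-5})$ to it, and the rest is exponentially small. In the same way, $\int G_q^D(x,s)^2s^{\beta-2}ds\le Cx^{\beta-2}q^{-3}$ for $qx\ge1$.

For $x,y\le1/2$, a Dirichlet wall at $3/4$ changes $G$ and $G^0$ by at most $Cxy\,e^{-q/4}$. The resolvent identity and Eq.~(\ref{Vest}) then give
\begin{equation}
|G_q-G_q^0|(x,y)\le C\int_0^\infty G_q^D(x,s)\frac{\varepsilon(s)}{s^2}G_q^D(s,y)\,ds+Cxy\,e^{-q/4}.
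\label{resolvent}
\end{equation}
Taking $y=x$ and $q=M$ proves the first Eq.~(\ref{two}).

For the second one, put $N_q[f](x)=f(x)-4q^3\int_0^\infty G_q^0(x,y)^2f(y)\,dy$. Equations (\ref{triple}) and (\ref{resolvent}) and the bound $\phi\le1/y$ give $\cN\phi=\int_0^MN_q[\phi]\,dq+O(\varepsilon/x^2)$. Next, if $|f^{(j)}(y)|\le y^{p-j}$ for $j=0,1,2$, then
\[
|N_q[f](x)|\le Cx^p/(1+qx)^2 .
\]
For $qx\le1$ this follows from $G^0\le G^D$. For $qx\ge1$, Eq.~(\ref{triple}) with $\beta=0$ allows us to replace $G^0$ by $G^D$. The region $|y-x|>x/2$ is then exponentially small. In the remaining region, $4q^3(G^D)^2$ equals the symmetric density $qe^{-2q|x-y|}$ up to exponentially small terms, and Taylor's formula applies. The same proof works when the majorant is a sum of two powers. We apply the estimate to $f=\phi-1/y$, for which $|f^{(j)}|\le C\varepsilon(y)y^{-1-j}$, and to $f=1/y$ for $q>M$. This gives
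\[
\cN\phi=\frac{\nu(-1)}{x^2}+O\Big(\frac\varepsilon{x^2}\Big),\qquad \nu(p)=\int_0^\infty N_q[y^p](1)\,dq .
\]

To compute $\nu(-1)$ we use the known Fourier transform of $G_q^0(x,y)$ with respect to the transverse momentum \cite{bm,oo},
\[
\mathcal G(r)=\frac{\coth s-1}{4\pi\sqrt{xy}},\qquad \cosh s=\frac{x^2+y^2+r^2}{2xy}.
\]
At $y=x$, the limit $\mathcal G-1/(4\pi r)\to-1/(4\pi x)$ for $r\to0$ means that $\int_0^\infty h_q^0\,dq=1/x$. The identity that gave $\cN1$ then yields $\nu(0)=2$. By scaling,
\[
\nu(-1)-\nu(1)=4\lim_{Q\to\infty}\int_0^Qdx\int_0^\infty dy\;G_1^0(x,y)^2\Big(\frac yx-\frac xy\Big)=0,
\]
because the square $[0,Q]^2$ cancels by antisymmetry and the rest is $O(1/Q)$. Parseval's identity gives, for $x=1$ and $s_0=|\ln y|$,
\[
4\int_0^\infty q^3(G_q^0)^2dq=8\pi\int|\nabla\mathcal G|^2d^2r=\frac2y\int_{s_0}^\infty\frac{\cosh s-\cosh s_0}{\sinh^5s}\,ds .
\]
We multiply this by $(y+1/y)/2-1$ and integrate over $y$. The result is $\nu(0)-[\nu(1)+\nu(-1)]/2$, so that
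\[
\nu(-1)=2-4\int_0^\infty\frac{(\frac12\cosh s+1)\sinh s-s(\cosh s+\frac12)}{\sinh^5s}\,ds
=2-4\Big(\frac12-\frac{3\pi^2}{64}\Big)=\frac{3\pi^2}{16}.
\]
The last integral is reduced by parts to $\int_0^\infty s\,ds/\sinh s=\pi^2/4$. This completes the proof of Eq.~(\ref{two}).

\end{document}
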